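\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness of contact approximations]{A short proof of the uniqueness of contact approximations of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Vogel proved that all positive contact structures sufficiently $C^0$-close to a $C^2$-confoliation of a closed $3$-manifold are isotopic, provided that the confoliation has no torus leaf and is not a foliation by planes or by cylinders.

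We give a short proof. Transitive confoliations are reduced to Colin's stability theorem by applying diffeomorphisms to the confoliation itself. Closed leaves of higher genus and foliations without holonomy are treated by a counting argument for homeomorphisms of the line. This replaces convex surface theory and the classification of tight contact structures on thickened surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

In this paper we give a short proof of the fact that, with few exceptions, a foliation determines the nearby contact structures up to isotopy. The existence of such contact structures is due to Y.~Eliashberg and W.~Thurston (definitions are collected in Section~\ref{s:def}).

\begin{thm}[Eliashberg, Thurston \cite{ET}]\label{t:ET}
A cooriented $C^2$-confoliation without spherical leaves on a closed oriented $3$-manifold is a $C^0$-limit of positive contact structures.
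\end{thm}

The only confoliation with a spherical leaf is the product foliation of $S^2\times S^1$, and there are no contact structures near it \cite{ET}. In the presence of tori the approximation need not be unique.

\begin{ex}
On $T^3$ the forms $dz+\eps(\cos(2\pi kz)\,dx-\sin(2\pi kz)\,dy)$ with $k\ge1$ tend to $dz$ as $\eps\to0$. Different values of $k$ give non-isotopic contact structures \cite{Ka}.
\end{ex}

On the other hand, V.~Colin proved uniqueness near a contact structure.

\begin{thm}[Colin \cite{Co}]\label{t:colin}
A smooth contact structure on a closed $3$-manifold is isotopic to all contact structures which are sufficiently $C^0$-close to it.
\end{thm}

K.~Honda, W.~Kazez and G.~Mati\'c \cite{HKM} proved uniqueness near fibrations with pseudo-Anosov monodromy. The general statement, which is the one we prove here, is due to T.~Vogel.

\begin{thm}[Vogel \cite{Vo}]\label{t:main}
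Let $\FF$ be a cooriented $C^2$-foliation or $C^2$-confoliation on a closed oriented $3$-manifold. Suppose that no leaf is a sphere or a torus, and that $\FF$ is neither a foliation by planes nor a foliation by cylinders. Then the positive contact structures in some $C^0$-neighbourhood of $\FF$ represent exactly one isotopy class.
\end{thm}

The proof in \cite{Vo} takes up most of a paper of 135 pages. It extends the proof of Theorem~\ref{t:colin} by attaching ribbons to a polyhedral decomposition. For closed leaves it develops E.~Giroux's theory of movies \cite{Gi1} further and then applies the classification from \cite{HKM}. J.~Bowden and T.~Massoni \cite{BM} refine the argument with polyhedra and ribbons for foliations without invariant transverse measure; see also the survey \cite{Ma}. We know of no other proof of the full statement.

From contact topology our uniqueness proof quotes Gray's theorem and Theorem~\ref{t:colin}. From foliation theory it quotes the classical Theorems~\ref{t:sack} and~\ref{t:measure}. Theorem~\ref{t:ET} shows that the neighbourhood contains a contact structure. We use no result of \cite{Vo}, and we do not discuss the parametric statements or the results on torus leaves which are also proved there.

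\subsection{Some ideas for the proof}

The set $\UU$ of plane fields near which all contact structures are isotopic is $C^0$-open and invariant under diffeomorphisms. By Theorem~\ref{t:colin}, a plane field therefore lies in $\UU$ as soon as the closure of its isotopy class contains a contact structure. We observe that the propagation of contactness from \cite{ET} stays inside this closure. This settles the transitive case.

Near each minimal set we then define an explicit modification $\Phi$ which destroys the minimal set and is $C^0$-continuous in the plane field. It remains to see that $\Phi$ does not change the isotopy class of a contact structure. The homotopies needed for this do not have to stay close to $\FF$. Near a minimal set which is not a closed leaf they come from attracting holonomy. The idea that a spiralling ribbon absorbs any prescribed holonomy is taken from \cite{Vo}.

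The main point is the case of a closed leaf $\Sigma$. A contact structure transverse to the fibres of $\Sigma\times\R$ is described by homeomorphisms of $\R$ on the edges of a cell decomposition, with one inequality for each face (cf.~\cite{Gi2}). We encode these inequalities by discrete sets of marks and delete marks for as long as possible. If the process stopped while the marks were still closely spaced, a count would give $\chi(\Sigma)=0$. So a gap opens, and the gap can be used to bring everything into a normal form.

This count is modelled on the arguments with Legendrian curves of maximal twisting in \cite{Gi2,Ho,CGH}. The replacement of homeomorphisms by extremal step functions is familiar from \cite{CW}. The resulting Proposition~\ref{p:unique} plays the role of Vogel's result that the collars of a thickened closed leaf determine the tight contact structure between them. Like Vogel, we treat foliations without holonomy with fibrations obtained from Dirichlet's approximation theorem.

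\subsection{Organization of the paper}

Section~\ref{s:prelim} translates contact structures into holonomy, and Section~\ref{s:helix} contains the counting argument. Transitive confoliations are treated in Section~\ref{s:trans}, which can be read independently. Sections~\ref{s:exc} and~\ref{s:closed} prove Theorem~\ref{t:main} unless $\FF$ is a foliation without holonomy. That case is the subject of Section~\ref{s:without}.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}\label{s:def}

The $3$-manifold $M$ is closed, connected and oriented. Plane fields are cooriented, and contact structures are smooth and positive unless stated otherwise. A \emph{$C^k$-confoliation} $\zeta$ is the kernel of a nowhere vanishing $C^k$-form $\alpha$ with $\alpha\wedge d\alpha\ge0$. Its \emph{contact region} $H(\zeta)$ is the set where the inequality is strict. Paths tangent to $\zeta$ are \emph{Legendrian}.

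The points which cannot be joined to $H(\zeta)$ by a Legendrian path form a closed union of complete integral surfaces, the \emph{leaves}. A complete integral surface contains all Legendrian paths starting on it, so it is a leaf. A confoliation without leaves is \emph{transitive}.

By Gray's theorem the two ends of a path of contact structures on $M$ are isotopic. We fix a smooth foliation $\II$ of rank $1$ transverse to $\FF$. We also fix a smooth bijection $\beta$ of $[0,1]$ with $\beta'>0$ in the interior, all of whose derivatives vanish at $0$ and $1$.

\subsection{Connections over a disc}\label{s:disc}

A \emph{connection} over a surface $P$ is a plane field on $P\times I$ transverse to the interval $I$. The coordinate on $I$ is the \emph{height}. When convenient, we extend a connection arbitrarily to a complete one on $P\times\R$. Parallel transport for a $C^1$-connection changes little under $C^0$-small changes of the connection. It also changes little under uniformly small changes of the path, as long as the length stays bounded.

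Consider a connection over the unit disc $D$, with polar coordinates $r\le1$ and $\theta\in\R/\Z$. Let $w$ be the function which is constant on the lifts of rays and equals the height on the axis $r=0$. The connection is the kernel of
\begin{equation}\label{e:radial}
dw-p\,d\theta,\qquad p(r,\theta,w)=\int_0^r k(t,\theta,w)\,t\,dt,
\end{equation}
for a function $k$ on $D\times\R$. We orient all base surfaces so that confoliations correspond to $k\ge0$ and contact structures to $k>0$. For a confoliation the holonomy around $\partial D$ is then $\ge\id$, and a closed lift of $\partial D$ bounds an integral disc. If the confoliation is contact along the axis, the holonomy is $>\id$. The converse is well known; we need the following form of it.

\begin{lem}\label{l:disc}
Let $\zeta_s$, $s\in[0,1]$, be a smooth family of complete connections over $D$, and let $C_s=\{a\le w\le b\}$. Assume that the family is contact near $\partial C_s$ and that $C_s$ contains no closed lift of $\partial D$. Then the family can be made contact on $C_s$ by a change in the interior of $C_s$. No change is needed at an end of $[0,1]$ near which the family is already contact.

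The same holds with ``contact'' replaced throughout by ``a confoliation which is contact along the axis''.
\end{lem}

\begin{proof}
In the rectangle of pairs $(s,w)$, let $\Lambda$ be the union of the sides $w=a,b$ and of those sides $s=0,1$ where nothing is to be changed. Over a neighbourhood $N$ of $\Lambda$ we have $p>0$ for $r>0$. Thus the lifts $\theta\mapsto\psi_\theta(z)$ of $\partial D$ cross the top and the bottom of $C_s$ upwards. Since no lift meeting $C_s$ is closed, all these lifts satisfy $\psi_1(z)>z$.

Call a function on the side $r=1$ of $C_s$ \emph{rising} if its derivative is positive along the fibres and along the lifts. For small $\eps>0$ a smooth rising function is given by
\[
w'(\theta,\psi_\theta(z))=(1-\beta(\theta))z+\beta(\theta)\psi_1(z)+\eps\sin2\pi\theta .
\]
Choose $\chi(s,w)$ such that $\chi_w\ge0$ everywhere, $\chi=w$ near $\Lambda$, and $\chi_w=0$ outside $N$. Choose $\lambda(s,w)$ equal to $0$ near $\Lambda$ and to $1$ near $\{\chi_w=0\}$. For small $\eps'>0$ the function $\tilde w=\chi+\eps'\lambda w'$ is rising, and it equals $w$ near $\Lambda$. Extend it to $C_s$ as $(1-\mu(r))w+\mu(r)\tilde w(\theta,w)$, where $\mu$ increases from $0$ near $r=0$ to $1$ near $r=1$.

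Near $r=1$ and near $\Lambda$ we now have $\zeta_s=\ker(d\tilde w-\tilde p\,d\theta)$, and $\tilde p>0$ for $r=1$. In the coordinates $(r,\theta,\tilde w)$, extend $\tilde p_r/r$ from these regions to a smooth function $k$ with $\int_0^1k\,r\,dr=\tilde p|_{r=1}$. We can take $k>0$ in the first version of the lemma, and $k\ge0$ with $k>0$ on the axis in the second. Formula~\eqref{e:radial} with $\tilde w$ in place of $w$ defines the new family.
\end{proof}

\subsection{Connections over a closed surface}\label{s:cocycle}

Let $\Sigma$ be a closed connected oriented surface with a cell decomposition whose edges are smooth and are straight near the vertices. We parametrize each face by a Lipschitz map of $D$ which is a diffeomorphism on the interior. For a half-edge $e$, the other end of the same edge is $\bar e$.

A \emph{cocycle} $h$ assigns an increasing homeomorphism $h_e$ of $\R$ to each half-edge, with $h_{\bar e}=h_e^{-1}$. The cocycle of a connection is its parallel transport from the end $e$ to the end $\bar e$.

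\begin{defn}
A cocycle is \emph{positive} on an interval if every product once around the oriented boundary of a face is $>\id$ there. It is \emph{slow} on an interval if all initial parts of these products move the points of the interval by less than $1$. A connection is \emph{slow} on an interval of heights if the same bound holds for its transport along arcs of the boundaries of faces and along segments of rays.
\end{defn}

On compact intervals these conditions are $C^0$-open. Suppose that a connection is contact on $[a-5,b+5]$ and slow within distance $5$ of $a$ and $b$. Then its cocycle is positive on $[a-2,b+2]$ by \eqref{e:radial}, since slowness keeps all the lifts involved inside the contact region.

\begin{lem}\label{l:surface}
Let $\zeta_s$, $s\in[0,1]$, be a smooth family of connections over $\Sigma$ which are contact and slow within distance $5$ of $a$ and $b$, and whose cocycles are positive on $[a,b]$. Then the family can be made contact on $[a-5,b+5]$ by a change supported in $[a-2,b+2]$ which preserves the cocycles. If $\zeta_0$ or $\zeta_1$ is already contact, it is not changed.
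\end{lem}

\begin{proof}
Near each vertex add to the defining form a large multiple of $r^2d\theta$ with the appropriate sign, cut off in a tiny disc. Then add along each edge $y=0$ a large multiple of $y\,dx$, cut off in a thin strip away from the vertices. We cut these terms off also at heights within distance $3$ of $a$ and $b$, and near the values of $s$ which are to be kept. The cocycles are unchanged, and the connections are now contact near the $1$-skeleton. The change is arbitrarily $C^0$-small.

In each face the holonomy around the circle $r=1-\eps$ is close to the holonomy around the boundary. Hence it is $>\id$ on $[a-2,b+2]$, and Lemma~\ref{l:disc} applies to the disc $r\le1-\eps$.
\end{proof}

The same proof, with $\tilde w=w'$, shows that a smooth positive cocycle which commutes with $z\mapsto z+1$ is the cocycle of a periodic contact connection.

A continuous path of cocycles can be smoothed, and it can then be realized by a path of connections one edge at a time. So in order to join two contact connections which agree and are slow near the ends of an interval, \emph{it suffices to join their cocycles by a path of positive cocycles which is constant near the ends}.

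\section{Helices and their properties}\label{s:helix}

A \emph{rose} at a vertex consists of $n$ loops whose half-edges follow one another in the order $e_1,\dots,e_n,\bar e_1,\dots,\bar e_n$. For even $n$ a regular neighbourhood of a rose has genus $n/2$ and connected boundary.

\begin{defn}\label{d:adapted}
A cell decomposition of $\Sigma$ is \emph{adapted} in each of the following two cases.
\begin{itemize}
\item[(i)] It has one vertex $v$ and one face $F_v$, and its edges form a rose with $n\ge4$.
\item[(ii)] At every vertex $v$ there is a loop bounding a subsurface of genus $3$ which is decomposed into a rose at $v$ with $n=6$ and one face $F_v$.
\end{itemize}
\end{defn}

In both cases $\chi(\Sigma)<0$. The goal of this section is to prove the following two propositions. In both of them $L$ is a constant which depends only on $n$.

\begin{prop}\label{p:unique}
Let $\Sigma$ carry a decomposition of type \textup{(i)}. Let $\xi,\xi'$ be contact connections on $\Sigma\times[a,b]$ which agree and are slow on two disjoint intervals $[a,a+L]$ and $[b-L,b]$. Then they are joined by a path of contact connections which is constant near the boundary.
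\end{prop}

\begin{prop}\label{p:slab}
For every adapted decomposition there is a contact connection $\eta$ on $\Sigma\times\R$, invariant under $z\mapsto z+1$, with the following property. Let $\xi$ be a contact connection on $\Sigma\times[-L,L]$ which is slow on this interval, and let $N$ be large. Then $\xi$ can be deformed through contact connections, without change near the boundary, until it agrees on $\Sigma\times[-\frac12,\frac12]$ with the pull back $\eta_N$ of $\eta$ under $z\mapsto Nz$.
\end{prop}

\subsection{Corner maps and marks}

If the oriented boundary of a face arrives at a vertex through the half-edge $e$, it leaves through an adjacent half-edge, which we call $e^-$. We insert an increasing homeomorphism $c_e$ of $\R$ at this corner. The \emph{circuit} $f_e$ is the composition once around the face which starts with $c_e$, continues with $h_{e^-}$, and so on.

Let $W$ be a compact interval. The pair $(h,c)$ is \emph{admissible} if all $c_e$ are supported in $W$, all circuits are $>\id$ on $W$, and all products $\cdots c_{e^-}c_e$ once around a vertex are $\le\id$.

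An admissible pair gives a cocycle which is positive on $W$. To see this, choose a half-edge $e_0$ at each vertex. Put $g_{e_0}=\id$, and $g_{e^-}=c_eg_e$ as long as $e^-\ne e_0$. Then $c_e\le g_{e^-}g_e^{-1}$ for all $e$, so
\[
\hat h_e=g_{\bar e}^{-1}h_eg_e
\]
is positive on $W$. It depends continuously on $(h,c)$, and $\hat h=h$ if $c=\id$.

The inequalities at the faces ask for large corner maps, and those at the vertices ask for small ones. We ensure the latter by prescribing one orbit.

\begin{defn}
A \emph{helix} at a vertex of valence $d$ is a sequence $(x_k)_{k\in\Z}$ of real numbers, called \emph{marks}, with $x_k<x_{k+d}$ and $x_k\to\pm\infty$ as $k\to\pm\infty$. The marks are labelled by half-edges so that $x_{k-1}$ has label $e^-$ when $x_k$ has label $e$. A \emph{turn} consists of $d$ consecutive marks. A \emph{marking} $X$ consists of a helix at each vertex.
\end{defn}

For a mark $x$ with label $e$, let $\rho(x)$ be the lowest mark with label $\bar e$ which is $\ge h_e(x)$. The \emph{step}
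\[
\varphi(x_k)=\rho(x_{k-1})
\]
passes one corner and one edge of a face. Let $R(x)$ be the result of applying $\varphi$ once around this face. Then $R$ is a non-decreasing map on the marks with a given label.

We keep everything fixed near the ends of $W$. Let $W_j$ be the set of points of $W$ at distance at least $j$ from $\partial W$. We start with a cocycle which is positive on $W$ and slow on $W\setminus W_{10}$. For small $\delta>0$ both properties survive the insertion of corner maps with $|c_e-\id|\le2\delta$. The \emph{initial marking} consists of increasing helices with $x_{k+d}=x_k+\delta$. We choose it generically, so that $\rho(x)\neq h_e(x)$ for all marks $x\in W$.

We consider only pairs $(h,X)$ which agree with the initial pair outside $W_{10}$. Such a pair is \emph{valid} if $R(x)>x$ for all marks $x\in W$.

\begin{lem}\label{l:moves}
Every valid pair determines a path component $[h,X]$ of the space of cocycles which are positive on $W$ and equal to the initial cocycle outside $W$. The following hold.
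\begin{itemize}
\item[(a)] The initial pair is valid, and its component contains the initial cocycle.
\item[(b)] The component is constant along continuous paths of valid pairs.
\item[(c)] If $R(x_k)>x_{k+d}$ and $x_k,\dots,x_{k+d-1}\in W_{10}$, then deleting this turn gives a valid pair with the same component.
\end{itemize}
\end{lem}

\begin{proof}
Fix corner maps $c^0$ supported in $W_1$, with $\id-\delta\le c^0\le\id$, which send each initial mark $x_k\in W_2$ to $x_{k-1}$. Call $c$ \emph{subordinate} to $X$ if $c=c^0$ outside $W_4$, $c\ge c^0$ outside $W_9$, and
\begin{equation}\label{e:sub}
c_e(x_k)\le x_{k-1}\quad\text{for all marks $x_k\in W_2$ with label $e$.}
\end{equation}
For such $c$ the product around a vertex sends $(x_{k-d},x_k]$ to points $\le x_{k-d}$, except near $\partial W$ where $c=c^0\le\id$. So this product is $\le\id$. Circuits starting outside $W_7$ do not meet $W_9$, and they move points upwards by the choice of $\delta$. By monotonicity, circuits starting in $W_7$ stay in $W_6$.

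On $W_5$ let $c_e$ increase towards the step function which equals $x_{k-1}$ on $(x_{k-d},x_k]$. For $y\in W_7$ in this interval, $f_e(y)$ increases towards $R(x_k)$. By compactness, $(h,X)$ is therefore valid if and only if $(h,c)$ is admissible for all sufficiently large subordinate $c$.

The subordinate corner maps form a convex set which is closed under taking maxima, and increasing $c$ within this set preserves admissibility. Hence the admissible ones form a path connected set. We let $[h,X]$ be the component which contains the corresponding cocycles $\hat h$.

For (a) join $\id$ to $c^0$ linearly. For (b) lower an admissible $c$ slightly, so that \eqref{e:sub} is strict near $W_{10}$. Then $c$ is subordinate and admissible for all nearby pairs.

For (c) let $e$ be the label of $x_k$, and take $c$ so large that $f_e(x_k)>x_{k+d}$. Let $u\le\id$ be supported in a small neighbourhood of $[x_k,x_{k+d}]$, with $u(x_{k+d})=x_k$. Then $f_eu>\id$ on $W$, so replacing $c_e$ by $c_eu$ preserves admissibility. Since $c_eu(x_{k+d})\le x_{k-1}$, the new corner maps are subordinate to both markings.
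\end{proof}

For a valid pair and a face, start at a mark of that face near the bottom of $W$ and iterate $\varphi$ until the top of $W$ is reached. We call this sequence the \emph{orbit} of the face. It meets the marks with a given label in increasing order. As $R$ is non-decreasing, (c) gives the following rule.
\begin{equation}\label{e:rule}
\text{\emph{If $x_j$ lies on no orbit, then $x_{j-d},\dots,x_{j-1}$ can be deleted.}}
\end{equation}

\subsection{Opening a gap}

From now on the decomposition is adapted. We compare the marks at the two ends of an edge by means of $h$. For the markings to which the next two lemmas are applied there are no ties in this comparison.

Divide the helix at $v$ into \emph{lower} marks $x_k$ with $k\le0$ and \emph{upper} marks $x_k$ with $k\ge1$, after any shift of the indices. This division is a \emph{cut} if on each loop in $\partial F_v$ all upper marks lie above all lower marks. The lowest upper mark on a loop of the rose is an \emph{entrance}. There are $n$ entrances, all among $x_1,\dots,x_d$.

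\begin{lem}\label{l:cut}
At a cut, at least $n-2$ entrances different from $x_1$ lie on no orbit.
\end{lem}

\begin{proof}
Only the orbit of $F_v$ can meet an entrance. On $\partial F_v$ the map $\rho$ sends upper marks to upper marks which are not entrances. Thus the orbit reaches an entrance only when $\rho$ takes it from a lower mark to an upper one. It gets back to the lower marks only by passing from $x_1$ to $x_0$. Hence it contains at most two entrances, and at most one if it misses $x_1$.
\end{proof}

If $x_j$ is such an entrance, then \eqref{e:rule} deletes a turn which contains marks from both sides of the cut. The division is still a cut afterwards, and $x_j$ is the first upper mark. We call this \emph{widening} the cut at $x_j$.

\begin{lem}\label{l:gap}
There is a constant $A=A(n)$ with the following property. Suppose that $h$ is slow and $X$ is the initial marking on $[-A,A]\subset W_{10}$. Then turns in this interval can be deleted until no mark is left in $[-10,10]$.
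\end{lem}

\begin{proof}
\textbf{Step 1: A long turn.} Put $B=2n+3$. Use \eqref{e:rule} to delete turns contained in $[-10B,10B]$ for as long as possible. We claim that $x_{k+d}-x_k>B$ for some mark.

Suppose not. Then every mark in $[-9B,9B]$ occurs exactly once on an orbit. Split each step into the halves $x_k\mapsto x_{k-1}$ and $x_{k-1}\mapsto\rho(x_{k-1})$. We count with signs how often the halves of all orbits pass from $(-\infty,0]$ to $(0,\infty)$. Each orbit contributes $1$, so the total is the number of faces.

The first halves contribute $-1$ for each vertex. The second halves move marks near $0$ by at most $B+1$. Now order all the marks on one edge. Every mark in $[-9B,9B]$ is a value of $\rho$, so its predecessor in this order has the other label. Thus the labels alternate in this range, and $\rho$ sends each mark to its successor. The second halves therefore contribute $1$ for each edge. We obtain $\chi(\Sigma)=0$, a contradiction.

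\textbf{Step 2: Clearing one vertex.} Let $K=[-10B-1,10B+1]$. Suppose that at $v$ some interval $[x_k,x_{k+d}]$ meets $K$ in an interval longer than $B$. A turn has at most $2n+2$ marks on $\partial F_v$, so a subinterval of length greater than $1$ contains none of them. Since $h$ is slow, there is a cut at this place.

Widen the cut repeatedly, always at an entrance other than the first upper mark of the rose. Each time at least one mark of the rose disappears on each side. So after at most $C(n)/\delta$ widenings no mark at $v$ is left in $K$. Each widening deletes one turn, and initial turns have length $\delta$. Hence only marks in an interval depending on $n$ are involved.

\textbf{Step 3: Passing to a neighbour.} Suppose that $v$ has no marks in $K$, and let $e$ be a half-edge leading from another vertex $v'$ to $v$. If two marks $x_k,x_{k+d}$ with label $e$ lie in $[-10B,10B]$, then $x_{k+d}$ is not a value of $\rho$, and \eqref{e:rule} applies. After such deletions at most one mark with label $e$ remains in this interval, so Step~2 applies to $v'$. Since the $1$-skeleton is connected, we reach all vertices.
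\end{proof}

\subsection{Standard marks}

\begin{defn}
A pair $(h,X)$ is \emph{standard} on an open interval $J$ if all $h_e$ are the identity on $J$ and the following hold at each vertex.
\begin{itemize}
\item[(i)] The marks in $J$ form a segment of the helix which begins and ends with marks of the rose. Earlier marks lie below $J$ and later marks lie above $J$.
\item[(ii)] This segment becomes strictly increasing when each maximal run of marks not belonging to the rose is reversed.
\end{itemize}
\end{defn}

\begin{lem}\label{l:insert}
Let $(h,X)$ be valid and standard on $J$. The following operations preserve validity and $[h,X]$:
\begin{itemize}
\item[(a)] moving the marks inside $J$ through standard positions,
\item[(b)] inserting a turn in standard position between two consecutive marks in $J$ which belong to the rose.
\end{itemize}
\end{lem}

\begin{proof}
First consider a face which is not one of the faces $F_v$. At its corners $x_k$ and $x_{k-1}$ lie both below $J$, both above $J$, or both in $J$, and in the last case $x_{k-1}>x_k$. So a trip around this face either ends higher than it began, or stays below $J$, or stays above $J$. In the last two cases the trip is not affected by the operations. Hence $R>\id$ remains true for this face. For $F_v$ operation (a) does not change $\varphi$, so (a) follows from Lemma~\ref{l:moves}(b).

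For (b) let $y_1,\dots,y_d$ be inserted between $x_0$ and $x_1$ at the vertex $v$. The marks at $v$ form three groups: lower marks $x_k$ with $k\le0$, new marks, and upper marks $x_k$ with $k\ge1$. It suffices to check validity for $F_v$ on the marks with the label of $x_1$. On a trip starting at such a mark the group can go down only at the first corner. Hence a trip from a mark below $y_1$ is either unchanged or ends at a mark $\ge y_1$. Trips from marks above $x_1$ are unchanged.

It remains to show that $R(y_1)>x_1$. This gives $R(x_1)>x_1$ as well, and by Lemma~\ref{l:moves}(c) it shows that the new turn can be deleted again.

The first step from $y_1$ leads to $\rho(x_0)$, which is a new mark. Since $n\ge3$, some loop of the rose is traversed in both directions strictly between the first and the last step. This loop carries two new marks, and $\rho$ sends the higher one to an upper mark. So the trip reaches the upper marks before its last step. In the last step $\rho$ is applied to an upper mark other than $x_1$, and the result lies above $x_1$.
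\end{proof}

\begin{lem}\label{l:standard}
There is a constant $A'=A'(n)$ with the following property. Suppose that $h$ is slow and $X$ is the initial marking on $[-A',A']\subset W_{10}$. Then, by moves from Lemma~\ref{l:moves} inside this interval, the pair can be made standard on $J=(-1,1)$ with arbitrarily many marks in $J$ at each vertex.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:gap} around the heights $0$ and $3A$. At each vertex we obtain two cuts with a finite cluster of marks between them. As long as the cluster contains more than $n$ marks of the rose, it contains all entrances of the lower cut. We then widen this cut at an entrance $x_j$ which is neither the first nor the last mark of the rose in the cluster, and for which $x_{j+1}$ belongs to the rose. Such an entrance exists. In case (i) of Definition~\ref{d:adapted}, Lemma~\ref{l:cut} gives two candidates and at most one is excluded. In case (ii) it gives four and at most three are excluded. As before, only marks in an interval depending on $n$ are involved.

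In the end the cluster begins with two marks $x_1,x_2$ of the rose and contains at most $n$ marks of the rose. These lie on different loops, so $x_1$ and $x_2$ are entrances. Deform $h$ inside the gap until it is the identity on $J$. Then lower $x_1$ and $x_2$ into $J$, with $x_1<x_2$. Neither operation changes $\varphi$. The pair is now standard on $J$, and Lemma~\ref{l:insert}(b) provides further turns.
\end{proof}

\subsection{Proofs of the propositions}

We take $L=2A'+100$. The interval $W$ is obtained from the given interval by removing length $20$ at both ends. By Section~\ref{s:cocycle} it suffices to deform cocycles.

\begin{proof}[Proof of Proposition~\ref{p:unique}]
Choose the same initial marking for the cocycles $h$ and $h'$ of $\xi$ and $\xi'$. Apply Lemma~\ref{l:standard} near both ends, using the same moves for $h$ and $h'$. This is possible because the cocycles agree there. Both pairs become standard on two intervals $J_-<J_+$, and they differ only between these intervals.

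There is a cut after the last mark in $J_-$. Each widening deletes at least one upper mark and at most $d$ marks altogether. If we have put enough marks into $J_-$ and $J_+$, we can therefore widen until no mark is left between $J_-$ and $J_+$, while at least two marks remain in each of them. We do this for both pairs.

Now deform $h$ into $h'$ between $J_-$ and $J_+$. Then lower the marks in $J_+$ into $J_-$ one after the other, keeping their order. This does not change $\varphi$. The two pairs now differ only in their standard marks in $J_-$, and the numbers of these marks are congruent modulo $d$. By Lemma~\ref{l:insert} the pairs determine the same component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:slab}]
Take the cocycle $\id$ and a marking $X^*$ which satisfies $x_{k+d}=x_k+1$ and is in standard order everywhere. By Lemmas~\ref{l:standard} and~\ref{l:insert}(a), every finite part of it occurs, after rescaling, in a valid pair. So $R>\id$ for $X^*$. As in Lemma~\ref{l:moves} there are smooth periodic corner maps $c^*$ which satisfy \eqref{e:sub} and whose circuits are $>\id$. The associated cocycle is periodic and positive, and we let $\eta$ be a periodic contact connection with this cocycle.

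Given $\xi$, make its pair standard on $(-1,1)$, with the marks of $X^*/N$ on a neighbourhood of $[-0.9,0.9]$. Choose subordinate corner maps which equal the rescaled $c^*$ on $[-0.6,0.6]$, are at least as large on $[-0.9,0.9]$, and are sufficiently large outside $[-0.7,0.7]$. For large $N$ they are admissible. Indeed, circuits starting in $[-0.8,0.8]$ are at least as large as those of the model, and the other circuits avoid $[-0.7,0.7]$.

Thus the cocycle of $\xi$ is joined to one which agrees with that of $\eta_N$ on $[-0.58,0.58]$. Smooth it outside this interval, and realize it by a connection which equals $\eta_N$ on $[-0.55,0.55]$ and $\xi$ near the boundary. Lemma~\ref{l:surface}, applied above and below the middle with a rescaled height, makes this connection contact without changing it on $[-\frac12,\frac12]$. By Section~\ref{s:cocycle} the result is joined to $\xi$.
\end{proof}

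\section{Transitive confoliations}\label{s:trans}

Let $\UU$ be the set of continuous plane fields which have a $C^0$-neighbourhood in which any two contact structures are isotopic. This set is open and invariant under orientation preserving diffeomorphisms. In view of Theorem~\ref{t:ET}, Theorem~\ref{t:main} says that $\FF\in\UU$.

\begin{prop}\label{p:trans}
A transitive $C^1$-confoliation is a $C^1$-limit of contact structures and belongs to $\UU$.
\end{prop}

In an oriented chart let $\zeta$ be the kernel of $\alpha=dz-a\,dx-b\,dy$, and put $Y=\partial_y+b\,\partial_z$. Then
\begin{equation}\label{e:kappa}
\alpha\wedge d\alpha=(Ya-b_za-b_x)\,dx\wedge dy\wedge dz .
\end{equation}
An \emph{elementary change} replaces $a$ by $a+u$, where the $C^1$-function $u$ is supported in the interior of a flow box of $Y$.

\begin{lem}\label{l:orbit}
Let $\zeta,\zeta'$ be $C^1$-confoliations which differ by an elementary change. If $\zeta'\in\UU$, then $\zeta\in\UU$.
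\end{lem}

\begin{proof}
The flow box has $C^1$-coordinates $(x,y,w)\in[0,1]^3$ with $w$ constant along $Y$. In these coordinates $\zeta=\ker(dw-p\,dx)$ and $\zeta'=\ker(dw-p'\,dx)$. The functions $p,p'$ are continuous and non-decreasing in $y$, and they agree near the boundary. For $\eps>0$ define $\psi(x,y,w)$ by
\[
p(x,\psi,w)+\eps\psi=p'(x,y,w)+\eps y .
\]
Then $\psi$ is continuous and strictly increasing in $y$, and $\psi=y$ near the boundary. Moreover $|p(x,\psi,w)-p'(x,y,w)|\le\eps$. After mollifying $\psi-y$ we have $\psi_y>0$, and the estimate holds with $2\eps$.

The $C^1$-diffeomorphism $(x,y,w)\mapsto(x,\psi,w)$ pulls $\zeta$ back to the kernel of $dw-p(x,\psi,w)\,dx$. Approximating it by smooth diffeomorphisms of $M$, we see that $\zeta'$ is a $C^0$-limit of pull backs of $\zeta$. The lemma follows because $\UU$ is open and invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trans}]
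By Lemma~\ref{l:orbit} and Theorem~\ref{t:colin}, it suffices to turn the confoliation $\zeta$ into a contact structure by finitely many arbitrarily $C^1$-small elementary changes through confoliations. This is the propagation argument of \cite{ET}, which we recall.

Let $\gamma$ be an arc of a flow line of $Y$ which runs from a point $q$ into an open set $O$. Choose a smooth function $\phi$ such that $\{\phi\ge0\}$ is a thin compact neighbourhood of $\gamma$, on which $Y\phi>0$ outside a compact subset of $O$. Put $u=e^{-K/\phi}$ where $\phi>0$ and $u=0$ elsewhere. For large $K$ the function
\[
Yu-b_zu=u\,(K\,Y\phi/\phi^2-b_z)
\]
is positive on $\{\phi>0\}$ outside that compact set. This remains true for all confoliations $C^1$-close to $\zeta$. If such a confoliation is contact on $O$, then by \eqref{e:kappa} adding a small multiple of $u$ gives a confoliation whose contact region contains the old one and $\{\phi>0\}$.

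Every point is joined to $H(\zeta)$ by a finite chain of such arcs in suitable charts. We work backwards along the chain, and by compactness finitely many chains make $\zeta$ contact everywhere. Finally we smooth it by $C^1$-small elementary changes in small charts, one coefficient at a time.
\end{proof}

For a transitive confoliation $\zeta$ we write $[\zeta]$ for the isotopy class of the nearby contact structures. It is locally constant in the $C^0$-topology, so it is constant along paths of transitive confoliations.

\section{Exceptional minimal sets}\label{s:exc}

\subsection{A continuous modification}\label{s:phi}

The following construction will also be used for closed leaves. Let $P\times I\subset M$ be a smooth product with fibres tangent to $\II$. Let $\Gamma\subset P$ be a bouquet of at least two loops at a point $v$, and let $W\subset I$ be a compact interval. It is understood that all lifts used below stay in the interior of $W$. We consider $C^1$-confoliations $\zeta$ which are $C^0$-close to $\FF$ on $P\times I$.

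\emph{Flattening.} At all heights in $W$, squeeze a small disc around $v$ to $v$ and thin bands around the loops onto the loops. Damp the squeezing out near $W$. This gives a smooth map $\pi\colon M\to M$ which is the identity outside a thin neighbourhood of $\Gamma\times W$ and is a diffeomorphism over the complement of $\Gamma\times W$. It is a $C^1$-limit of diffeomorphisms isotopic to the identity.

If the neighbourhood is thin, $\pi$ tilts the fibres very little. So $\pi^*\zeta$ is a confoliation and a connection over $P$. At heights in $W$ it equals $\ker dz$ near a disc $D$ around $v$. Each loop gives a band $[0,1]^2$ attached to $D$ along $x=0,1$, over which $\pi^*\zeta=\ker(dz-a(x,z)\,dx)$ with $a=0$ near $x=0,1$. If $\xi$ is contact, then $\pi^*\xi$ is transitive, since lifts of short paths leave the thin neighbourhood. Hence $[\pi^*\xi]=[\xi]$.

\emph{Walls.} Let $\phi_x$ be the transport along the band which starts at the half-edge $e$, so that $\phi_1=h_e$. Let $G_e$ be a compactly supported diffeomorphism of the fibre. Replace the connection over the band by the flat one whose parallel sections are
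\begin{equation}\label{e:wall}
(x,y)\longmapsto(1-\beta(y))\,\phi_x(w)+\beta(y)\,\phi_x(G_e(w)).
\end{equation}
Here $y$ increases along $\partial D$ at $x=0$. Along $\partial D$ the transport across the two ends of the band is now $G_e$ and
\[
G_{\bar e}=h_eG_e^{-1}h_e^{-1}.
\]
We do this for all bands. The holonomy $V$ around $\partial D$, based at a point between two bands, is the product of all $G_e$ in their cyclic order.

\emph{Filling.} Let $\psi_\theta$ be the new transport along $\partial D$, and put $\psi'_\theta=(1-\beta(\theta))\id+\beta(\theta)V$. For $\frac12\le r\le1$ use the flat connection with parallel sections
\begin{equation}\label{e:collar}
(r,\theta)\longmapsto(1-\beta(2r-1))\,\psi'_\theta(w)+\beta(2r-1)\,\psi_\theta(w).
\end{equation}
For $r\le\frac12$ use
\begin{equation}\label{e:core}
\ker(dz-\beta(2r)\,b(\theta,z)\,d\theta),\qquad b(\theta,\psi'_\theta(w))=\beta'(\theta)\,(V(w)-w).
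\end{equation}

The result is a $C^1$-plane field, and it is smooth if $\zeta$ and the $G_e$ are. It is a confoliation outside $D\times W$, and everywhere if $V\ge\id$. The slopes in \eqref{e:wall}--\eqref{e:core} involve no derivative with respect to $w$. Therefore the result depends continuously on $\zeta$ and the $G_e$ in the $C^0$-topology.

We now choose the walls so that $V\ge\id$ for all $\zeta$ near $\FF$. Number the half-edges cyclically along $\partial D$.

\begin{lem}\label{l:phi}
Let $u_0<\dots<u_{m+1}$ be heights over $v$. Assume that for $0\le k\le m$ the $\FF$-holonomy $h_k$ maps $[u_k,u_{k+1}]$ into $(u_0,u_{m+1})$. Assume also that the image is disjoint from $[u_l,u_{l+1}]$ whenever $k$ and $l$ number the two ends of one loop.

Then there is a $C^0$-continuous map $\Phi$ from $C^1$-confoliations near $\FF$ on $P\times I$ to $C^1$-confoliations, given by the construction above. It sends contact structures to transitive confoliations. Every leaf of $\Phi\zeta$ is mapped by $\pi$ into a leaf of $\zeta$ which misses $\{v\}\times[u_0,u_{m+1}]$.
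\end{lem}

\begin{proof}
Choose open intervals $J_k\supset[u_k,u_{k+1}]$ so small that the assumptions hold for their closures, for all $\zeta$ near $\FF$. Let $J$ be their union. Fix smooth diffeomorphisms $g_k$ with $g_k>\id$ on $J_k$, $g_k=\id$ elsewhere, and $g_k(u_k)>u_{k+1}$. Using the holonomy of $\zeta$, put the factor $g_k$ at the half-edge $k$ and the factor $h_kg_k^{-1}h_k^{-1}$ at the other end of that loop. The factors at one half-edge $e$ have disjoint supports, and we let $G_e$ be their product. This defines $\Phi$.

All factors which move points downwards are supported in $(u_0,u_{m+1})$. Follow a lift of $\partial D$ which starts in $J$. The factor $g_0$ eventually brings it to $[u_0,\infty)$, where it stays. After its next arrival at the half-edge $0$, the factors $g_0,\dots,g_m$ carry it successively above $u_1,\dots,u_{m+1}$. Then $g_m$ drives it towards $\sup J$. Hence $V>\id$ on $J$. Outside $J$ we have $V=\id$, so $\Phi\zeta$ is a confoliation.

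By \eqref{e:core} every point of $D\times J$ is joined to the contact region. Every point over a band at which the connection was changed is joined along the band to $D\times J$. So a leaf of $\Phi\zeta$ is a leaf of $\pi^*\zeta$ which misses $D\times J$.

Finally, a $\zeta$-Legendrian path can be perturbed so that it crosses $\Gamma\times W$ only in the direction of the squeezing. Its preimage under $\pi$ is then a Legendrian path of $\pi^*\zeta$. Hence the image of our leaf is joined neither to $H(\zeta)$ nor to $\{v\}\times J$. In particular, $\Phi\zeta$ has no leaves if $\zeta$ is contact.
\end{proof}

We call $\Phi$ \emph{faithful} if $[\Phi\xi]=[\xi]$ for all contact structures $\xi$ which are close enough to $\FF$ on $P\times I$.

\subsection{Attracting holonomy}

A \emph{minimal set} is a minimal non-empty closed union of leaves. It is a closed leaf, all of $M$, or exceptional.

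\begin{thm}[Sacksteder, Ghys]\label{t:sack}
Let $\FF$ be a $C^2$-confoliation which is not a foliation without holonomy. Every minimal set which is not a closed leaf has a leaf containing a loop with non-trivial linear holonomy.
\end{thm}

For exceptional minimal sets this is R.~Sacksteder's theorem on pseudogroups of $C^2$-diffeomorphisms \cite{Sa}, so it applies to the leaves of a confoliation. The case where the minimal set is $M$ is due to \'E.~Ghys, see \cite{ET,Pe}.

\begin{prop}\label{p:exc}
Let $Z$ be a minimal set as in Theorem~\ref{t:sack}. In every neighbourhood of $Z$ there is a faithful modification $\Phi$ such that $\{v\}\times(u_0,u_{m+1})$ meets $Z$.
\end{prop}

\begin{proof}
Linear holonomy is a homomorphism on the fundamental group of a leaf. Hence some simple closed curve $\gamma$ in a leaf of $Z$ has contracting linear holonomy. Let $A$ be a thin annulus through $\gamma$ which is tangent to $\II$, has boundary transverse to $\FF$, and on which the holonomy contracts towards $\gamma$.

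The leaf is recurrent, so it meets $A\setminus\gamma$. It therefore contains an embedded arc from $\gamma$ to the interior of $A\setminus\gamma$ which meets $A$ only at its ends. We slide the initial point along $\gamma$ until both ends lie on the same fibre of $A$. A neighbourhood of $A$ and the arc is a product $P\times I$, whose fibres are short over the middle of the arc. The two curves project to a bouquet $\Gamma$ of two loops. We write $a$ and $b$ for their holonomies. Then $a$ contracts towards $0$, while $b$ is defined near $0$ and $b(0)\ne0$.

Choose a compact interval $I_0$ whose interior contains $0$, $b(0)$ and $a(I_0)$. Choose a compact interval $J'$ around $0$ so small that $J'$ and $K=b(J')$ lie in the interior of $I_0$ and $K$ is disjoint from $J'$ and from $a(K)$. Apply Lemma~\ref{l:phi} to the first loop, with $m=0$ and $u_0<0<u_1$, so that $\bar J$ lies in the interior of $J'$. We write $g=g_0$.

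Let $\xi$ be a contact structure near $\FF$. From now on $a$ and $b$ denote its holonomies. They satisfy the same inclusions and disjointness conditions. In particular the intervals $a^i(K)\subset I_0$ are pairwise disjoint, so their lengths tend to $0$.

Let $f\ge\id$ be a diffeomorphism supported in $J'$ with $f(\inf J)>\sup J$. Let $(f_s,g_s)$ be a smooth parametrization, constant near its ends, of the polygonal path
\[
(\id,\id),\quad(f,\id),\quad(f,g),\quad(\id,g).
\]
Put $g_s'=ag_s^{-1}a^{-1}$. Along the whole path
\begin{equation}\label{e:path}
f_sg_sg_s'\ge\id\qquad\text{and}\qquad f_sg_s'g_s\ge\id .
\end{equation}
On the second segment this holds because $g_s$ and $g_s'$ are supported in $\bar J$. On the third it follows from the inequality $V\ge\id$ in the proof of Lemma~\ref{l:phi}.

Put $t_i=a^ibf_sb^{-1}a^{-i}$ and $T=t_0\cdots t_{N-1}$. The $t_i$ have disjoint supports, and $t_0$ commutes with $g_s$ and $g_s'$. Insert the wall $f_s$ in the second band, and the wall $g_sT$ or $Tg_s$ in the first. The far end of the second band contributes $t_0^{-1}$, and
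\[
t_0^{-1}\cdot T\cdot aT^{-1}a^{-1}=t_N^{-1}.
\]
So for one of the two choices, depending on the cyclic order of the half-edges, the holonomy around $\partial D$ is $f_sg_st_N^{-1}g_s'$ or $f_sg_s't_N^{-1}g_s$ up to a cyclic permutation. We obtain a path $\zeta_s$ from $\pi^*\xi$ to $\Phi\xi$ which consists of confoliations except over $D$.

Enlarge $D$ slightly, and add a bulge between two bands, next to the factor $f_s$, which reaches the region where $\pi$ is the identity. Call the new disc $D'$ and choose its centre in that region. By Section~\ref{s:disc}, the holonomy around $\partial D'$ has an additional factor $\kappa>\id$ next to $f_s$. This factor does not depend on $s$ or $N$. Since $t_N\to\id$ uniformly, \eqref{e:path} shows that for large $N$ the holonomy is $>\id$ near $I_0$ for all $s$.

If the flattening takes place in a sufficiently thin neighbourhood, $D'$ is so small that the top and the bottom of the cylinder in Lemma~\ref{l:disc} can be placed above and below $I_0$. The second version of that lemma turns $\zeta_s$ into a path of confoliations with the same ends. They are transitive: over $D'$ the lifts of rays lead to the axis, and elsewhere lifts of short paths leave the flattened region. Thus $[\Phi\xi]=[\pi^*\xi]=[\xi]$.
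\end{proof}

\section{Closed leaves of higher genus}\label{s:closed}

In this section $\FF$ satisfies the assumptions of Theorem~\ref{t:main} and is not a foliation without holonomy.

\subsection{Neighbourhoods of closed leaves}

A \emph{block} is a closed leaf, or a compact product region which is bounded by two closed leaves and fibred by segments of $\II$. For foliations the following lemma is standard \cite{Ha,BF}. We include the argument in order to cover confoliations.

\begin{lem}\label{l:blocks}
The closed leaves are contained in finitely many disjoint blocks, and only finitely many minimal sets lie outside these blocks.
\end{lem}

\begin{proof}
Suppose that closed leaves $\Sigma_i$ accumulate on a non-compact leaf. Finitely many of them span the same subspace of $H_2(M;\R)$ as all of them. There is a transverse segment which misses these finitely many leaves and has both its ends and an interior point on the non-compact leaf. Closing it up inside that leaf gives a loop whose intersection number with the chosen leaves is zero, and with some other $\Sigma_i$ is not. This is impossible, so the union $C$ of the closed leaves is compact.

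Decompose a closed leaf $\Sigma$ as in Definition~\ref{d:adapted}(i). By Section~\ref{s:disc}, a common fixed point of the $h_e$ near $\Sigma$ lies on a closed leaf which is a graph over $\Sigma$. Consider any other minimal set which comes close to $\Sigma$. Its point nearest to $\Sigma$ on the fibre over $v$ is such a fixed point, so the minimal set is such a graph.

By compactness $C$ is covered by finitely many blocks, and we merge those which intersect. If they close up to a bundle over the circle, we remove one component of $M\setminus C$. There is such a component, since otherwise $\FF$ would be a fibration.

An infinite sequence of minimal sets outside the blocks would accumulate on a minimal set. We have just seen that this cannot be a closed leaf. Nor can it be any other minimal set: by Theorem~\ref{t:sack} all nearby leaves would accumulate on it.
\end{proof}

\begin{prop}\label{p:block}
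In every neighbourhood of one of these blocks there is a faithful modification $\Phi$ such that $\{v\}\times(u_0,u_{m+1})$ contains the fibre of the block over $v$.
\end{prop}

\begin{proof}
Let $\Sigma\times I$ be a small product neighbourhood of the block. The genus of $\Sigma$ is at least $2$, so we can take for $\Gamma$ the rose from Definition~\ref{d:adapted}(i). Let $[z_-,z_+]$ be the fibre of the block over $v$. All $h_e$ fix $z_-$ and $z_+$, and they have no common fixed point just outside $[z_-,z_+]$.

Let $z$ be a $C^2$ height function which vanishes on a boundary leaf of the block. The slopes of $\FF$ are $O(|z|)$. Outside the block $\FF$ is therefore slow, on an infinite interval, with respect to a small multiple of $\log|z|$. On compact sets this function can be replaced by a smooth one. We fix a collar of length $L$ on each side of the block, disjoint from it, on which $\FF$ is slow. The modification will take place between these collars.

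Choose $u_0<z_-$ and $u_*>z_+$ close to the block. Number the half-edges so that $h_0(u_0)>u_0$, and choose $m\ge1$ with $h_m(u_*)<u_*$. Choose $u_1<\dots<u_m<z_-$ successively with $h_e(u_k)<u_{k+1}$ for all $e$, and put $u_{m+1}=u_*$. Then
\[
h_k([u_k,u_{k+1}])\subset(u_{k-1},u_{k+2})\qquad\text{for }0\le k\le m,
\]
where $u_{-1}=u_0$ and $u_{m+2}=u_{m+1}$. The numbers of the two ends of a loop differ by at least $n\ge4$. So Lemma~\ref{l:phi} gives a modification $\Phi$.

Let $\xi$ be a contact structure so close to $\FF$ that it is slow on the collars. By Proposition~\ref{p:trans} there are contact structures $\xi'$ arbitrarily $C^1$-close to $\Phi\xi$. Since the contact condition is $C^1$-open, we can arrange by a cut-off that $\xi'=\xi$ on the collars and beyond them. Proposition~\ref{p:unique} shows that $\xi'$ is isotopic to $\xi$. Hence $[\Phi\xi]=[\xi]$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:main} unless $\FF$ is a foliation without holonomy}

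By Lemma~\ref{l:blocks} and Propositions~\ref{p:exc} and~\ref{p:block} there are faithful modifications $\Phi_1,\dots,\Phi_r$ in disjoint regions, one for each block and one for each minimal set outside the blocks. Put $\FF_0=\FF$ and $\FF_i=\Phi_i\FF_{i-1}$.

The closure of every leaf of $\FF$ contains a minimal set, so every leaf meets one of the segments $\{v\}\times(u_0,u_{m+1})$. By Lemma~\ref{l:phi} the confoliation $\FF_r$ has no leaves. Hence $\FF_r\in\UU$ by Proposition~\ref{p:trans}.

Suppose that $\FF_i\in\UU$. If $\xi,\xi'$ are contact structures close to $\FF_{i-1}$, then $\Phi_i\xi$ and $\Phi_i\xi'$ are close to $\FF_i$. Therefore
\[
[\xi]=[\Phi_i\xi]=[\Phi_i\xi']=[\xi'].
\]
So $\FF_{i-1}\in\UU$, and by induction $\FF\in\UU$. \qed

\section{Foliations without holonomy}\label{s:without}

Now let $\FF$ be a foliation without holonomy which satisfies the assumptions of Theorem~\ref{t:main}.

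\begin{thm}[Sacksteder \cite{Sa}; see also \cite{CC}]\label{t:measure}
A cooriented $C^2$-foliation of codimension one without holonomy on a closed manifold has an invariant transverse measure with full support and without atoms.
\end{thm}

\subsection{Determining the neighbourhood}

For a fibration $t\colon M\to\R/\Z$ transverse to $\II$ we identify $\{|t|\le\frac14\}$ with $\Sigma\times[-\frac14,\frac14]$ along $\II$, where $\Sigma=t^{-1}(0)$.

\begin{lem}\label{l:fibre}
There are a smooth fibration $t$ transverse to $\II$ and an adapted decomposition of $\Sigma$ such that $\FF$ is slow on $[-L,L]$ with respect to the height $4Lt$.
\end{lem}

\begin{proof}
Use the invariant measure as one local coordinate, and two smooth functions which are constant along $\II$ as the others. This defines an auxiliary smooth structure on $M$ in which $\II$ is smooth and $\FF$ is the kernel of a closed form $\omega$. It suffices to find $t$ in this structure. Indeed, averaging $t$ along $\II$ and then mollifying gives a uniformly close fibration transverse to $\II$ which is smooth in the original structure, and slowness persists.

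If the periods of $\omega$ are discrete, $\FF$ is itself a fibration. Its fibres have genus at least $2$, and we use a decomposition of type (i).

Otherwise all leaves are dense. Fix a metric. By Dirichlet's theorem, for every $\eps>0$ there are a real number $q>0$ and a closed form $\sigma$ with $|\sigma|<\eps$ such that $q\omega+\sigma$ represents a primitive integral class. Here $q\to\infty$ as $\eps\to0$. As in \cite{Ti}, for small $\eps$ the equation
\[
dt=q\omega+\sigma
\]
defines a fibration transverse to $\II$ with connected fibre $\Sigma$. All bounds below are independent of $\eps$.

On the kernel of $[\omega]$ in $H_1(M;\Z)$ the periods of $\sigma$ are integers, so they vanish for small $\eps$. The covering of $M$ which belongs to this kernel is the product of a leaf and $\R$. The function $t$ lifts to it, and its level sets are sections of this product. Thus every leaf is a $\Z^r$-covering of $\Sigma$ with $r\ge1$. Since the leaves are not planes or cylinders, $\chi(\Sigma)<0$.

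A box of $N^r$ fundamental domains in a leaf has Euler characteristic $N^r\chi(\Sigma)+O(N^{r-1})$ and $O(N^{r-1})$ boundary components. So the leaf has infinite genus. It contains a compact surface $P$ of genus $3$ with connected boundary, and $P$ has a foliated product neighbourhood. We fix $P$ and this neighbourhood, and decrease $\eps$ further.

Every point of $\Sigma$ in the middle half of the neighbourhood lies on a graph over $P$ which is contained in $\Sigma$. These graphs $P_i$ are disjoint and have bounded size. The leaves of $\FF$ are dense and $\ker dt$ tends to $\FF$. Hence every point of $\Sigma$ is within bounded distance, in $\Sigma$, of some $P_i$.

Triangulate the complement of the $P_i$ by small, uniformly non-degenerate triangles. Then each vertex is joined to $\bigcup\partial P_i$ by an edge path of bounded length. Take a forest of shortest such paths, together with all but one edge of each $\partial P_i$. Contract each of its trees to a vertex, inside a thin neighbourhood of the tree, and add a rose in each $P_i$. We obtain a decomposition of type (ii). Its faces lift to sets of diameter at most a constant $C$ in the universal covering.

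Along an $\FF$-horizontal lift of a path in a face we have $dt=\sigma$. In the universal covering of $M$ the ends of the lift are at distance at most $C+1$, because the fibres of $\Sigma\times[-\frac14,\frac14]$ have length $O(1/q)$. Since $\sigma$ is closed, $t$ changes by at most $(C+1)\eps$. Here $n=6$, so $L$ does not depend on $\eps$. It suffices to take $4L(C+1)\eps<1$.
\end{proof}

Let $U$ be a $C^0$-neighbourhood of $\FF$ in which all smooth plane fields are transverse to $\II$ and slow on $\Sigma\times[-L,L]$.

\subsection{The proof of Theorem~\ref{t:main} for foliations without holonomy}

Let $\xi,\xi'\in U$ be contact structures. By Proposition~\ref{p:slab} we may assume after isotopies that both equal $\eta_N$ on $\Sigma\times[-\frac12,\frac12]$, with $N$ as large as we like. They are still transverse to $\II$.

Cut $M$ along $\Sigma$ and trivialize the result along $\II$. We obtain two contact connections over $\Sigma$ which agree near the boundary. At one end they contain $N/2$ periods of $\eta$. At the other end they contain $N/2$ periods of the pull back of $\eta$ under the monodromy.

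Now give $\Sigma$ a decomposition of type (i). A periodic connection has bounded slopes, so it is slow once a sufficiently large number of periods is taken as the unit of height. This number does not depend on $N$. For large $N$ the two connections therefore agree and are slow on collars of the length required in Proposition~\ref{p:unique}. Hence $\xi$ and $\xi'$ are isotopic. \qed

\end{document}
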